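\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate,geometry,natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{fact}{Fact}

\newcommand{\W}{\mathcal{W}}
\newcommand{\Pay}{\mathcal{P}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bd}{\bm{d}}
\newcommand{\bo}{\bm{0}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\bsig}{\bm{\sigma}}
\newcommand{\bdel}{\bm{\delta}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Network Interventions: How Much Is Targeting Worth?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A planner with a fixed budget subsidizes actions and links in a network game where agents choose their own links. We determine the most she can gain from targeting. Any intervention can be replaced by one that pays nothing for links, costs no more, and leaves every agent with at least two thirds of his effort. If the objective is total effort, a flat subsidy that spends the budget secures half of the optimum, and more than $73\%$ when links have non-negative intrinsic value. The constants two thirds and one half are sharp. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm with full knowledge of the environment guarantees more than one half. Both guarantees extend, with constant one half, to broad classes of games with no functional form assumptions.
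\end{abstract}

\maketitle

\section{Introduction}

A government supporting research and development can offer all firms the same subsidy rate. It can also map the network of collaborations, estimate how that network would respond to policy, and then choose a separate rate for each firm and each partnership. A school district trying to raise study effort faces a similar choice. The targeted policy needs far more information, and one might expect a large return on it. Spillovers amplify a well-placed subsidy, and when agents choose their links the subsidy also strengthens the spillovers.

\citet{DS} give a model in which such policies can be compared in monetary terms. Agents choose efforts and link intensities, and a planner divides a budget between subsidies to the two. They show that at a regular optimum a link with non-negative intrinsic value is not subsidized, while a link with negative intrinsic value sometimes must be. These results come from first-order conditions. They leave open how much the planner loses by doing without link subsidies, how much she loses by not targeting at all, and whether she can find a good targeted policy. We answer these three questions in their model, selecting the least equilibrium. The bounds hold for any number of agents and do not depend on the strength of spillovers.

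Our first result concerns links. Given any intervention, there is one that subsidizes only actions, costs no more, and induces \emph{every} agent to exert at least two thirds of his original effort. The comparison is agent by agent, so it applies to any increasing objective. The fraction two thirds cannot be raised. There is no guarantee in the other direction: a planner who subsidizes only links can lose almost everything.

Our second result concerns agents. Suppose the planner cares about total effort, offers everyone the same rate, and raises this rate until the budget is spent. She needs no information about the network to do this. Provided that equilibrium survives until the money runs out, she obtains at least half of what a fully informed planner obtains by targeting both agents and links. One half is sharp. When links have non-negative intrinsic value the guarantee rises to a number between $0.739$ and $0.743$. If in addition subsidies are paid only on increases over the status quo, the flat rate captures at least six sevenths of the largest possible \emph{gain} in effort.

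Our third result is that the guarantee of one half cannot be beaten by any tractable method. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm guarantees a larger constant, even though it reads every parameter and may subsidize every agent and link separately. In the worst case, then, the flat subsidy is as good as any efficiently computable targeting rule.

The intuition for the guarantees is that spillovers run in both directions. An agent who has a large effect on others also responds strongly to them, and the planner pays for that response. Formally, the game has a potential, and an intervention cannot push the potential down by more than the money it spends. A flat subsidy buys total effort at the smallest possible loss of potential. The difficulty is that endogenous links make the potential non-concave and unbounded, so equilibria do not maximize it. We show that it is concave below any least equilibrium, and we compare two policies by passing through the coordinatewise minimum of their outcomes.

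We next connect these results to a benchmark in which agents ignore the network game when they form links. If agents put weight $\alpha$ on that game, the sharp constant in our first result becomes $2\alpha/(1+2\alpha)$. This quantifies the reversal that \citet{DS} find between endogenous and exogenous links. Finally, we drop the quadratic payoffs. Both guarantees hold with constant one half whenever behavior satisfies a law of supply. This covers reciprocal spillovers of any sign and curvature when equilibrium is unique, directed spillovers in monotone games, and discrete links formed by logit dynamics.

\subsection{Related Literature}

Work on targeting in network games includes \citet{BCZ}, \citet{Demange}, and \citet{GGG}. Interventions on both agents and links are studied by \citet{SZZ} and \citet{KLZZ}, where the planner changes links directly. The closest paper is \citet{DS}, from which we take the model, the first-order conditions, and the benchmark. These papers describe the form of optimal policies. We bound what optimal policies can achieve relative to simple ones.

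On a fixed symmetric network with linear best responses, optimal monopoly prices do not depend on the network \citep{CBO,BQ}. That exact neutrality relies on linearity, and our results can be read as saying how much of it remains when the network responds to policy. Contracts that reward effort above the status quo are studied on fixed networks by \citet{BDS}, who relate targeting with contracting costs to an NP-hard problem. \citet{AMS} show in a diffusion model that a few extra random seeds can substitute for network information.

Uniform prices are known to give a factor of one half in budgeted procurement from many independent sellers \citep{AGN} and in monopoly pricing with concave profits \citep{BCW}. Neither setting has spillovers. Our way of turning one inequality between two equilibria into a worst-case bound follows the analysis of selfish routing \citep{RT,CSS}. We also use potential functions \citep{MS} and the classical connection between minimality and stability for fixed points of monotone convex maps \citep{Amann}.

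\section{Model}\label{s:model}

We use the model of \citet{DS}. There are $n\geq2$ agents and a planner. Agent $i$ picks an action $a_i\geq0$ and an intensity $g_{ij}\geq0$ toward each $j\neq i$. The link between $i$ and $j$ has strength $G_{ij}=g_{ij}+g_{ji}$, and $G_{ii}=0$. An \emph{intervention} $(\bbeta,\bsig)$ consists of subsidy rates $\beta_i\geq0$ and $\sigma_{ij}\geq0$. Under it, agent $i$ receives
\begin{equation}\label{eq:utility}
\Big[(b_i+\beta_i)a_i+\rho\sum_{j\neq i}G_{ij}a_ia_j-\frac{a_i^2}{2}\Big]+\sum_{j\neq i}\Big[(s_{ij}+\sigma_{ij})G_{ij}-\frac{f_{ij}g_{ij}^2}{2}\Big].
\end{equation}
Here $b_i>0$ and $\rho>0$, the link costs satisfy $f_{ij}=f_{ji}>0$, and the \emph{baseline link incentives} $s_{ij}=s_{ji}$ may have either sign.

An intervention is \emph{viable} if the resulting game has a pure strategy Nash equilibrium. There is then a least equilibrium (Proposition~\ref{p:eq}), and we assume agents play it. Its action profile is the \emph{outcome} of the intervention. The planner pays $\Pay=\Pay_A+\Pay_L$, where
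\[
\Pay_A=\sum_i\beta_ia_i\qquad\text{and}\qquad\Pay_L=\sum_i\sum_{j\neq i}\sigma_{ij}G_{ij}
\]
are evaluated at this equilibrium. A viable intervention is \emph{feasible} if $\Pay$ is at most the budget $\B>0$. The planner has an increasing objective $\W(\ba)$, and $\W^*$ denotes its supremum over the outcomes of feasible interventions.

We consider two kinds of simple policy. An intervention is \emph{action-only} if $\bsig=\bo$. If the objective is linear, $\W(\ba)=\bm{w}\cdot\ba$ with all $w_i>0$, the \emph{flat subsidy} at rate $t$ is $(t\bm{w},\bo)$. When the objective is total effort, it pays every agent the same amount per unit.

\subsection{Remarks on the model}

\citet{DS} allow any equilibrium selection and assume differentiability at the optimum. We fix the selection and do not assume differentiability. The least equilibrium is the limit when agents start from zero and repeatedly adjust each of their choices optimally. It is also the only equilibrium that can be stable, as Proposition~\ref{p:eq}(c) shows.

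As in their paper, the budget counts money actually paid, so the cost of a subsidy grows with the response to it. This matters for our bounds, which do not apply to the quadratic adjustment costs of \citet{GGG}.

\section{Global Comparisons Of Policy Interventions}\label{s:compare}

This section develops the inequalities behind our guarantees. They compare interventions that may be far apart.

Inequalities between vectors or matrices are entrywise, $u_+=\max\{u,0\}$, and $\mu_1$ denotes the spectral radius. Sums over $(i,j)$ run over ordered pairs of distinct agents. For $\ba\geq\bo$, let
\[
g^{\sigma}_{ij}(\ba)=\frac{(\rho a_ia_j+s_{ij}+\sigma_{ij})_+}{f_{ij}},\qquad G^\sigma_{ij}=g^\sigma_{ij}+g^\sigma_{ji},\qquad T^{\beta,\sigma}(\ba)=\bm{b}+\bbeta+\rho\,\bm{G}^\sigma(\ba)\ba.
\]
So $T^{\beta,\sigma}(\ba)$ lists optimal actions once links have adjusted to $\ba$. Its derivative from below is the symmetric non-negative matrix
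\[
\bm{M}^\sigma(\ba)=\rho\,\bm{G}^\sigma(\ba)+\sum_{(i,j):\,g^\sigma_{ij}(\ba)>0}\frac{\rho^2}{f_{ij}}(a_j\bm{e}_i+a_i\bm{e}_j)(a_j\bm{e}_i+a_i\bm{e}_j)^\top .
\]
All of these objects are non-decreasing in $\ba$ and in the subsidies.

\begin{proposition}\label{p:eq}
Fix an intervention $(\bbeta,\bsig)$.
\begin{enumerate}[(a)]
\item A profile $(\ba,\bm{g})$ is an equilibrium if and only if $\bm{g}=\bm{g}^\sigma(\ba)$, $\ba=T^{\beta,\sigma}(\ba)$, and
\begin{equation}\label{eq:soc}
\rho^2\sum_{j\neq i}a_j^2/f_{ij}\leq1\quad\text{for every } i.
\end{equation}
\item If some $\ba\geq\bo$ satisfies $T^{\beta,\sigma}(\ba)\leq\ba$ and \eqref{eq:soc}, then there is a least equilibrium. Its action profile is the least fixed point of $T^{\beta,\sigma}$ and is at most $\ba$.
\item An equilibrium with actions $\ba$ is the least one if and only if $\mu_1(\bm{M}^\sigma(\ba))\leq1$.
\end{enumerate}
\end{proposition}

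Next define the potential of the unsubsidized game and its negative gradient:
\[
\Phi(\ba)=\bm{b}\cdot\ba-\frac{\|\ba\|^2}{2}+\sum_{(i,j)}\frac{f_{ij}\,g^0_{ij}(\ba)^2}{2},\qquad R(\ba)=-\nabla\Phi(\ba)=\ba-T^{0,0}(\ba).
\]
The vector $R(\ba)$ lists the action subsidies needed to hold agents at $\ba$ when links are not subsidized.

\begin{proposition}\label{p:compare}
Let $\by$ be the outcome of a viable intervention $(\bbeta,\bsig)$, with payments $\Pay_A$ and $\Pay_L$.
\begin{enumerate}[(a)]
\item The potential $\Phi$ is concave on the box $[\bo,\by]$. Every $\bx$ in this box with $R(\bx)\geq\bo$ is the outcome of $(R(\bx),\bo)$.
\item Every $\bx\in[\bo,\by]$ satisfies $(R(\bx)-\bbeta)\cdot(\by-\bx)\leq\Pay_L/2$.
\item Let $\bx$ be the outcome of any viable action-only intervention $(\bdel,\bo)$, and let $\bm{m}$ be the coordinatewise minimum of $\bx$ and $\by$. Then
\[
\bdel\cdot(\by-\bx)\leq\bdel\cdot(\by-\bm{m})\leq R(\bm{m})\cdot(\by-\bm{m})\leq\Pay_A+\Pay_L/2.
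\]
\end{enumerate}
\end{proposition}

To interpret part (c), value effort at the rates $\bdel$ that one policy pays. At those prices, the additional effort produced by any rival policy is worth no more than the rival spends. Money spent on links counts only half. The reason is that $\sigma_{ij}$ is paid on the whole link but directly rewards only agent $i$'s contribution to it.

\section{The Value Of Targeting With Endogenous Spillovers}\label{s:main}

This section contains our main results. We first remove link subsidies, and then remove targeting altogether.

\begin{theorem}\label{t:links}
Let $\by$ be the outcome of a viable intervention with payments $\Pay_A$ and $\Pay_L$, and let $r\in(0,1)$. Some viable action-only intervention has an outcome $\bx$ with $r\by\leq\bx\leq\by$ and costs at most
\[
\Pay_A+\frac{r}{2(1-r)}\,\Pay_L .
\]
In particular, $\bx\geq\frac23\by$ can be achieved at no extra cost. For no $r$ can the coefficient on $\Pay_L$ be lowered, even with two agents and $\Pay_A=0$.
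\end{theorem}

If $\W$ is concave and $\W(\bo)\geq0$, it follows that action subsidies alone attain $\frac23\W^*$. The example in the proof shows that this is sharp for linear objectives. Link subsidies alone attain no fixed fraction of $\W^*$.\footnote{Take two agents with $\rho=\B=1$, $s_{12}=0$, $b_1=b_2=b$ small, and $f_{12}=f$ large. Feasibility forces $\sigma_{12}+\sigma_{21}\leq\sqrt f$, so by Proposition~\ref{p:eq}(b) link subsidies alone leave both actions at most $2b$. The action subsidies $\beta_1=\beta_2=1/4$ are feasible and give actions above $1/4$.}

The construction is as follows. The planner keeps her action subsidies and withdraws her link subsidies, so efforts begin to fall. When an agent's effort reaches the fraction $r$ of its old level, she tops up his subsidy just enough to hold him there. Proposition~\ref{p:compare}(b) bounds the value of the lost effort at these top-up rates. Each agent who receives a top-up retains exactly $r/(1-r)$ times the effort he lost, so this also bounds the cost of the top-ups.

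We now turn to flat subsidies.

\begin{theorem}\label{t:flat}
Let $\W$ be linear. Suppose a viable flat subsidy has outcome $\bx$ and costs $\Sp>0$, and some viable intervention has outcome $\by$ and costs $\Pay$. Then
\begin{equation}\label{eq:flat}
\W(\by)\leq\Big(1+\lambda\,\frac{\Pay}{\Sp}\Big)\W(\bx)
\end{equation}
with $\lambda=1$. If $s_{ij}\geq0$ for all pairs, this holds with $\lambda=0.353$.

In particular, a flat subsidy that spends the budget attains at least $\frac12\W^*$, and at least $0.739\,\W^*$ if all $s_{ij}\geq0$. Even when $\W$ is total effort, the first constant cannot be raised and the second cannot be raised to $0.743$.
\end{theorem}

So the sign of the baseline link incentive, which governs the form of the optimal policy in \citet{DS}, also governs its value. Targeting is most useful when agents sit just short of forming links that would make them very responsive. A flat subsidy may then spend the budget on effort that would have been supplied anyway. When all $s_{ij}\geq0$ every link is already present, and stability limits how quickly responsiveness can grow.

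Inequality \eqref{eq:flat} needs no further assumptions. To compare policies at equal budgets we need the following condition.

\begin{assumption}\label{as:spend}
Some viable flat subsidy costs exactly $\B$.
\end{assumption}

This holds whenever $\rho$ is small enough given the other parameters. It fails only if raising the flat rate destroys equilibrium before the budget is spent (see Fact~\ref{f:spend} in the appendix). The next result shows that under Assumption~\ref{as:spend} the flat subsidy has the best guarantee of any efficient method, and that without it no such method has a guarantee.

\begin{theorem}\label{t:hard}
Consider algorithms that read rational parameters, a budget, and a linear objective, and return a feasible intervention with welfare at least $c\,\W^*$, where $c$ is a constant. Unless $\mathrm{P}=\mathrm{NP}$:
\begin{enumerate}[(a)]
\item no polynomial-time algorithm achieves any $c>1/2$ on environments that satisfy Assumption~\ref{as:spend}, even when $\W$ is total effort;
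\item no polynomial-time algorithm achieves any $c>0$ on all environments where the zero intervention is viable.
\end{enumerate}
\end{theorem}

The proof builds an economy in which any one agent can be cheaply induced to work hard. But certain pairs would destabilize the equilibrium if both did, so the planner must find a large independent set in a graph.

\medskip

The guarantees so far concern levels of effort, and they say little if the budget is too small to move effort much. We can also obtain guarantees for \emph{gains}. Let $\ba^0$ be the outcome of the zero intervention. By Proposition~\ref{p:eq}(b), it exists if any intervention is viable, and it lies below every outcome. Suppose that subsidies are paid only on increases over this status quo, as with an incremental tax credit. This shifts payoffs by constants and leaves equilibria unchanged. The \emph{incremental cost} of an intervention with outcome $\by$ is $\Pay^+=\Pay_A^++\Pay_L^+$, where
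\[
\Pay_A^+=\bbeta\cdot(\by-\ba^0),\qquad\Pay^+_L=\sum_{(i,j)}\sigma_{ij}\big(G^\sigma_{ij}(\by)-G^0_{ij}(\ba^0)\big).
\]

\begin{theorem}\label{t:gain}
Let a viable intervention have outcome $\by$ and incremental cost $\Pay^+$.
\begin{enumerate}[(a)]
\item Some viable action-only intervention has incremental cost at most $\Pay^+$ and an outcome $\bx$ with $\bx-\ba^0\geq\frac23(\by-\ba^0)$.
\item Let $\W$ be linear. If a viable flat subsidy has outcome $\bx$ and incremental cost $\Sp^+>0$, then
\[
\W(\by)-\W(\ba^0)\leq\Big(\frac12+\kappa\,\frac{\Pay^+}{\Sp^+}\Big)\big(\W(\bx)-\W(\ba^0)\big)
\]
with $\kappa=1$. If all $s_{ij}\geq0$, this holds with $\kappa=2/3$.
\end{enumerate}
\end{theorem}

When links have non-negative intrinsic value, a flat credit therefore captures at least $6/7$ of the gain from any equally expensive targeted credit. If it spends one third more, it does at least as well as every targeted credit. In general the corresponding figures are $2/3$ of the gain and twice the spending. We do not claim that the constants in Theorem~\ref{t:gain} are sharp.

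\section{The Value Of Targeting In A Benchmark Model}\label{s:benchmark}

In the benchmark of \citet{DS}, agents form links without regard to the network game, and the optimal policy can consist entirely of link subsidies. We now interpolate between that benchmark and the model of Section~\ref{s:model}.

Fix $\alpha\in(0,1]$, and suppose agents behave as if the first bracket in \eqref{eq:utility} were multiplied by $\alpha$. The planner's payments are defined as before. Optimal actions given links do not change, while intensities become
\[
g_{ij}=(\alpha\rho a_ia_j+s_{ij}+\sigma_{ij})_+/f_{ij}.
\]
Setting $\alpha=0$ in this formula gives the benchmark.

\begin{proposition}\label{p:alpha}
Let $\alpha\in(0,1]$. For every viable intervention with outcome $\by$, some viable action-only intervention costs no more and has an outcome
\[
\bx\geq\frac{2\alpha}{1+2\alpha}\,\by .
\]
No larger fraction can be guaranteed. At $\alpha=0$, no positive fraction can be guaranteed.
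\end{proposition}

For a linear objective, link subsidies can thus multiply welfare by at most $1+1/(2\alpha)$. Strong spillovers and cheap links are not enough to make this instrument very valuable. Agents must also largely overlook the spillovers when they choose their links.

\section{The Value Of Targeting In General Environments}\label{s:general}

We now show that the bounded value of targeting does not depend on quadratic payoffs or on complementarities.

Agent $i$ chooses $z_i=(a_i,(g_{ij})_{j\neq i})$ from a non-empty compact set $Z_i\subset\mathbb{R}^n_{\geq0}$. He receives a continuous payoff $U_i(\bm{z})$ plus the subsidy $\beta_ia_i+\sum_{j\neq i}\sigma_{ij}G_{ij}$. A \emph{response} assigns a non-negative profile $(\ba,\bm{g})$ to each intervention, and we call $\ba$ the outcome. The profile may be an equilibrium or a long-run average, and payments are evaluated at it.

\begin{definition}
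A response satisfies the \emph{law of supply} if it is continuous and the responses $(\ba,\bm{g})$ and $(\ba',\bm{g}')$ to any interventions $(\bbeta,\bsig)$ and $(\bbeta',\bsig')$ satisfy
\[
(\bbeta-\bbeta')\cdot(\ba-\ba')+\sum_{(i,j)}(\sigma_{ij}-\sigma'_{ij})(g_{ij}-g'_{ij})\geq0 .
\]
\end{definition}

This allows a subsidy to one agent to reduce the efforts of others. To give examples, call payoffs \emph{reciprocal} if
\[
U_i(\bm{z})=\sum_{j\neq i}v_{ij}(a_i,a_j,g_{ij},g_{ji})-C_i(z_i),\qquad v_{ij}(a,a',g,g')=v_{ji}(a',a,g',g),
\]
for continuous functions $v_{ij}$ and $C_i$. All the payoffs in the general model of \citet[Section 6]{DS} are reciprocal, whatever their curvature. The class also allows rivalry between agents, links that need both partners' consent, and costs that depend on an agent's total number of links.

\begin{proposition}\label{p:law}
The law of supply holds in each of the following cases.
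\begin{enumerate}[(a)]
\item Payoffs are reciprocal, each intervention has a unique pure equilibrium, and the response is that equilibrium.
\item The sets $Z_i$ are convex, the gradients $\nabla_{z_i}U_i$ are continuous and satisfy
\[
\sum_i\big(\nabla_{z_i}U_i(\bm{z})-\nabla_{z_i}U_i(\bm{z}')\big)\cdot(z_i-z_i')<0\quad\text{for all }\bm{z}\neq\bm{z}',
\]
and the response is the pure equilibrium.
\item Payoffs are reciprocal, the sets $Z_i$ are finite, and the response is the mean of the stationary distribution of logit dynamics with a fixed noise level $\tau>0$.\footnote{In each period a uniformly random agent revises his strategy. He picks each strategy with probability proportional to $\exp(\text{payoff}/\tau)$. See \citet{Blume}, and \citet{Mele} for a related model of network formation.}
\end{enumerate}
\end{proposition}

Case (b) is the monotonicity condition of \citet{Rosen} and permits directed spillovers. Case (c) permits the underlying game to have many equilibria.

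\begin{theorem}\label{t:general}
Suppose the response satisfies the law of supply.
\begin{enumerate}[(a)]
\item For every intervention with outcome $\by$, some action-only intervention costs no more and has an outcome $\bx\geq\by/2$.
\item Let $\W$ be linear. Then \eqref{eq:flat} holds with $\lambda=1$. If $\W^*>0$, some flat subsidy costs exactly $\B$, and it attains at least $\frac12\W^*$.
\end{enumerate}
In neither part can the constant $1/2$ be raised.
\end{theorem}

This theorem does not imply the results of Section~\ref{s:main}, even with weaker constants. In the quadratic model strategy sets are unbounded, and an intervention may have several equilibria or none.

\section{Conclusion}

We have measured the value of targeting when a planner pays for her intervention and agents choose their links. In the model of \citet{DS}, access to link subsidies raises total effort by at most one half. Access to every form of targeting at most doubles total effort relative to a flat subsidy of the same cost. Both bounds are sharp, and improving on the flat subsidy's guarantee is NP-hard.

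The results also indicate where larger gains must come from. They require a departure from our assumptions, such as agents who ignore spillovers when linking, an objective that rewards concentrating effort, or an economy that the budget can push past a tipping point.

\appendix

\section{Omitted Proofs}

\begin{proof}[Proof of Proposition~\ref{p:eq}]
Write $T=T^{\beta,\sigma}$ and $\bm{M}=\bm{M}^\sigma$.

\emph{Part (a).} Agent $i$'s payoff is a polynomial of degree two in his own strategy. Its quadratic part is
\[
-\frac12\Big(1-\rho^2\sum_{j\neq i}\frac{a_j^2}{f_{ij}}\Big)a_i^2-\sum_{j\neq i}\frac{f_{ij}}{2}\Big(g_{ij}-\frac{\rho a_ia_j}{f_{ij}}\Big)^2 .
\]
If \eqref{eq:soc} fails for $i$, his payoff is unbounded along the ray $g_{ij}=\rho a_ia_j/f_{ij}$, so he has no best response. Otherwise his payoff is concave, and the Kuhn--Tucker conditions characterize best responses. Since $b_i>0$, these conditions for all agents are $\bm{g}=\bm{g}^\sigma(\ba)$ and $\ba=T(\ba)$.

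\emph{Part (b).} The map $T$ is continuous and non-decreasing. Its iterates from $\bo$ increase and stay below every $\ba\geq\bo$ with $T(\ba)\leq\ba$. They therefore converge to a fixed point that lies below every such $\ba$. Condition \eqref{eq:soc} passes to smaller profiles, so part (a) applies.

\emph{Part (c).} Let $\ba$ be the least fixed point, and suppose $\mu=\mu_1(\bm{M}(\ba))>1$. Take a corresponding eigenvector $\bm{v}\geq\bo$. For small $\eps>0$ the profile $\ba-\eps\bm{v}$ is positive and has the same set of positive intensities as $\ba$. Hence
\[
T(\ba-\eps\bm{v})=\ba-\eps\mu\bm{v}+O(\eps^2).
\]
For small $\eps$ this gives $T_i(\ba-\eps\bm{v})\leq a_i-\eps v_i$ when $v_i>0$. When $v_i=0$ the same inequality follows from monotonicity. So $T$ has a fixed point below $\ba-\eps\bm{v}$, a contradiction.

Conversely, let $\ba$ be a fixed point other than the least one $\ba'$, and put $\bd=\ba-\ba'\geq\bo$. Each function $\tau\mapsto T_i(\ba'+\tau\bd)$ is convex on $[0,1]$, since it is a constant plus a sum of products of non-negative, non-decreasing, convex functions. Its left derivative at $1$ is $(\bm{M}(\ba)\bd)_i$. Thus
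\begin{equation}\label{eq:convexT}
\bd=T(\ba)-T(\ba')\leq\bm{M}(\ba)\bd .
\end{equation}
Pick $i$ with $d_i>0$. Since $T_i(\ba)>T_i(\ba')$, some $j$ has $G^\sigma_{ij}(\ba)>0$. Then $d_j=T_j(\ba)-T_j(\ba')\geq\rho G^\sigma_{ij}(\ba)d_i>0$. So the summand $G^\sigma_{ij}(\ba'+\tau\bd)(a'_j+\tau d_j)$ is strictly convex near $\tau=1$, and \eqref{eq:convexT} is strict in coordinate $i$. It follows that $\bd^\top\bm{M}(\ba)\bd>\|\bd\|^2$, so $\mu_1(\bm{M}(\ba))>1$.
\end{proof}

\begin{fact}\label{f:spend}
Let $\W$ be linear. If the zero intervention is viable, then the viable flat rates form an interval $[0,\bar t\,]$ on which the cost is continuous and increasing. Assumption~\ref{as:spend} holds for all sufficiently small $\rho$.
\end{fact}

\begin{proof}
By Proposition~\ref{p:eq}(b), lowering a viable rate preserves viability and lowers the outcome. By \eqref{eq:soc}, outcomes and hence viable rates are bounded. Suppose viable rates $t_k\to t$ have outcomes $\bx_k\to\bx$. Then $\bx$ is a fixed point at rate $t$ and satisfies \eqref{eq:soc}. Also $\bm{M}^0(\bx)\leq\liminf_k\bm{M}^0(\bx_k)$ entrywise, so $\mu_1(\bm{M}^0(\bx))\leq1$. Thus $t$ is viable with outcome $\bx$, which proves the first claim. For the second, let $t=\sqrt{\B}/\|\bm{w}\|$. For small $\rho$, Proposition~\ref{p:eq}(b) applies at $\ba=2(\bm{b}+t\bm{w})$. So $t$ is viable, and it costs at least $t^2\|\bm{w}\|^2=\B$.
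\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:compare}]
Define
\[
K(\ba)=\sum_{(i,j)}\frac{f_{ij}}{2}\big(g^\sigma_{ij}(\ba)^2-g^0_{ij}(\ba)^2\big),\qquad\Psi(\ba)=\Phi(\ba)+\bbeta\cdot\ba+K(\ba).
\]
Then $\nabla\Psi(\ba)=T^{\beta,\sigma}(\ba)-\ba$, which vanishes at $\by$.

\emph{Part (a).} Along any segment in $[\bo,\by]$ with direction $\bd$, the functions $\Phi$ and $\Psi$ are continuously differentiable and piecewise polynomial. Except at finitely many points, their second derivatives are $\bd^\top\bm{M}^0(\ba)\bd-\|\bd\|^2$ and $\bd^\top\bm{M}^\sigma(\ba)\bd-\|\bd\|^2$. We have
\[
0\leq\bm{M}^0(\ba)\leq\bm{M}^\sigma(\ba)\leq\bm{M}^\sigma(\by),
\]
so Proposition~\ref{p:eq}(c) shows that all these symmetric matrices have spectral radius at most one. Hence $\Phi$ and $\Psi$ are concave on the box. If $\bx$ is in the box and $R(\bx)\geq\bo$, then $\bx$ is a fixed point under $(R(\bx),\bo)$, satisfies \eqref{eq:soc}, and has $\mu_1(\bm{M}^0(\bx))\leq1$. By Proposition~\ref{p:eq} it is the outcome.

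\emph{Part (b).} The $(i,j)$ term of $K$ equals $\int_0^{\sigma_{ij}}(\rho a_ia_j+s_{ij}+u)_+\,du/f_{ij}$. The integrand is non-decreasing and convex in $u$, so the term lies between $\sigma_{ij}g^0_{ij}$ and $\sigma_{ij}(g^0_{ij}+g^\sigma_{ij})/2$. Since $g^0_{ij}=g^0_{ji}\leq g^\sigma_{ji}$, we obtain
\begin{equation}\label{eq:K}
\frac12\sum_{(i,j)}\sigma_{ij}G^0_{ij}(\ba)\leq K(\ba)\leq\frac12\sum_{(i,j)}\sigma_{ij}G^\sigma_{ij}(\ba).
\end{equation}
By concavity, $\by$ maximizes $\Psi$ on the box. Using in turn the concavity of $\Phi$, the inequality $\Psi(\bx)\leq\Psi(\by)$, and \eqref{eq:K}, we get
\begin{equation}\label{eq:master}
\begin{aligned}
(R(\bx)-\bbeta)\cdot(\by-\bx)&\leq\Phi(\bx)-\Phi(\by)-\bbeta\cdot(\by-\bx)\\
&\leq K(\by)-K(\bx)\leq\frac12\sum_{(i,j)}\sigma_{ij}\big(G^\sigma_{ij}(\by)-G^0_{ij}(\bx)\big).
\end{aligned}
\end{equation}
The last expression is at most $\Pay_L/2$.

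\emph{Part (c).} The first inequality holds because $\bdel\geq\bo$ and $\bm{m}\leq\bx$. If $y_i>m_i$ then $m_i=x_i$, so $R_i(\bm{m})=x_i-T^{0,0}_i(\bm{m})\geq R_i(\bx)=\delta_i$. This gives the second. The third is part (b) applied at $\bm{m}$, together with $\bbeta\cdot(\by-\bm{m})\leq\Pay_A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:links}]
Let $(\bbeta,\bsig)$ be the given intervention. Let $\bx$ maximize $\Phi(\ba)+\bbeta\cdot\ba$ on the box $[r\by,\by]$. Put $\bdel=R(\bx)-\bbeta$, which is the negative of the gradient of this function at $\bx$. If $x_i<y_i$, optimality gives $\delta_i\geq0$. If $x_i=y_i$, then
\[
\delta_i=y_i-T_i^{\beta,0}(\bx)\geq y_i-T_i^{\beta,\sigma}(\by)=0.
\]
So $\bdel\geq\bo$, and $\bx$ is the outcome of $(\bbeta+\bdel,\bo)$ by Proposition~\ref{p:compare}(a). By optimality again, $\delta_i>0$ only if $x_i=ry_i$. Proposition~\ref{p:compare}(b) now bounds the cost:
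\[
(\bbeta+\bdel)\cdot\bx=\bbeta\cdot\bx+\frac{r}{1-r}\,\bdel\cdot(\by-\bx)\leq\Pay_A+\frac{r}{2(1-r)}\Pay_L .
\]

\emph{Sharpness.} Let $0\leq c<r/(2(1-r))$, and choose $Y>1/r$ with $2c(Y-1)<1$. Take $\xi>0$ small, put $\eta=\xi^2$, and then take $k$ large. There are two agents, $0$ and $1$, with
\[
\rho=1,\qquad b_0=k,\qquad b_1=1-\xi,\qquad s_{01}=-k,\qquad f_{01}=\frac{2k^2}{1-\eta}.
\]
Let $y_1=Y$, and let $y_0=hk$ be the positive root of $y_0^2=ky_0+Y(Y-1+\xi)$. Then $h\to1$ as $k\to\infty$. With $G=(Y-1+\xi)/y_0$ we have $y_0=b_0+Gy_1$ and $y_1=b_1+Gy_0$. Set $\bbeta=\bo$ and $\sigma_{01}=\sigma_{10}=ku$, where
\[
u=1-hY+\frac{Y-1+\xi}{(1-\eta)h}\ \longrightarrow\ \frac{\xi+\eta(Y-1)}{1-\eta}>0 .
\]
Then $G^\sigma_{01}(\by)=G$, so $\by$ is a fixed point. As $k\to\infty$, the matrix $\bm{M}^\sigma(\by)$ tends to $\operatorname{diag}(0,1-\eta)$, and the left sides of \eqref{eq:soc} tend to $0$ and $(1-\eta)/2$. So $\by$ is the outcome for large $k$. The cost $\Pay_L=2kuG$ tends to $2(Y-1)\xi+O(\xi^2)$. Hence $c\,\Pay_L<\xi-\eta$ for small $\xi$ and large $k$.

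Now let an action-only intervention $(\bdel,\bo)$ have an outcome $\bx$ with $x_1>1$. Write $x_0=\hat hk$, where $\hat h\geq1$. Both intensities are positive, so $(1-\eta)\hat h^2=M^0_{11}(\bx)\leq1$. Therefore
\[
\delta_1=x_1-1+\xi-(1-\eta)\hat h(\hat hx_1-1)\geq\xi-1+(1-\eta)\hat h\geq\xi-\eta,
\]
and the intervention costs more than $c\,\Pay_L$. So every viable action-only intervention costing at most $c\,\Pay_L$ has $x_1\leq1<ry_1$. Since $x_0\leq\sqrt{f_{01}}$ by \eqref{eq:soc}, all of them also have $\W(\bx)<r\W(\by)$ for a linear objective with a small enough weight on agent $0$. For $r>2/3$ we may take $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:flat}]
Let $t$ be the flat rate, so that $\Sp=t\W(\bx)$. By Proposition~\ref{p:compare}(c), $t(\W(\by)-\W(\bx))\leq R(\bm{m})\cdot(\by-\bm{m})$ for some $\bm{m}\in[\bo,\by]$. So \eqref{eq:flat} follows from
\begin{equation}\label{eq:goal}
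R(\bm{m})\cdot(\by-\bm{m})\leq\lambda\Pay .
\end{equation}
The same proposition gives \eqref{eq:goal} with $\lambda=1$.

\emph{Non-negative baseline incentives.} Suppose all $s_{ij}\geq0$, and let $(\bbeta,\bsig)$ be the intervention with outcome $\by$. Every intensity is positive at $\by$. Write $m_i=r_iy_i$ with $r_i\in[0,1]$. Define the non-negative numbers $p_i=\beta_iy_i$, $c_i=b_iy_i$, and
\[
k_{ij}=\frac{2\rho^2y_i^2y_j^2}{f_{ij}},\qquad\ell_{ij}=\frac{2\rho s_{ij}y_iy_j}{f_{ij}},\qquad q_{ij}=\frac{\rho(\sigma_{ij}+\sigma_{ji})y_iy_j}{f_{ij}} .
\]
Then $\rho G^\sigma_{ij}(\by)y_iy_j=k_{ij}+\ell_{ij}+q_{ij}$, and the fixed point equation reads
\begin{equation}\label{eq:foc}
y_i^2=p_i+c_i+\sum_{j\neq i}(k_{ij}+\ell_{ij}+q_{ij}).
\end{equation}
Since $G^\sigma_{ij}(\by)\geq2\rho y_iy_j/f_{ij}$, we also have
\begin{equation}\label{eq:paylb}
\Pay\geq\sum_ip_i+2\sum_{i<j}q_{ij}.
\end{equation}
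By definition, $y_iR_i(\bm{m})=r_iy_i^2-c_i-\sum_{j\neq i}(k_{ij}r_ir_j+\ell_{ij})r_j$. Multiply by $1-r_i$, substitute \eqref{eq:foc}, and sum over $i$:
\begin{equation}\label{eq:expand}
\begin{aligned}
R(\bm{m})\cdot(\by-\bm{m})={}&\sum_i\big[p_ir_i(1-r_i)-c_i(1-r_i)^2\big]\\
&+\sum_{i<j}\big[q_{ij}\big(r_i(1-r_i)+r_j(1-r_j)\big)-\ell_{ij}(r_i-r_j)^2\big]\\
&+\sum_{i<j}k_{ij}(1-r_i)(1-r_j)(r_i+r_j+2r_ir_j).
\end{aligned}
\end{equation}
We control the last line using stability. For real numbers $\varphi_i$, let $d_i=\varphi_iy_i$. Then
\[
\bd^\top\bm{M}^\sigma(\by)\bd=\sum_{i<j}\big[2(k_{ij}+\ell_{ij}+q_{ij})\varphi_i\varphi_j+k_{ij}(\varphi_i+\varphi_j)^2\big].
\]
This is at most $\|\bd\|^2$ by Proposition~\ref{p:eq}(c). Using \eqref{eq:foc}, that inequality becomes
\begin{equation}\label{eq:stab}
0\leq\sum_i(p_i+c_i)\varphi_i^2+\sum_{i<j}\big[(\ell_{ij}+q_{ij})(\varphi_i-\varphi_j)^2-4k_{ij}\varphi_i\varphi_j\big].
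\end{equation}
Choose $\varphi_i=\varphi(r_i)$, where
\[
\varphi(r)=\frac{(1-r)(1+3r)}{4},\qquad\text{and let}\qquad\lambda^*=\max_{r\in[0,1]}\big[r(1-r)+\varphi(r)^2\big].
\]
Add the right side of \eqref{eq:stab} to \eqref{eq:expand} and collect terms.
\begin{itemize}
\item The coefficient of $c_i$ is non-positive, because $0\leq\varphi(r)\leq1-r$.
\item The coefficient of $\ell_{ij}$ is non-positive, because $|\varphi'(r)|=|1-3r|/2\leq1$.
\item The coefficient of $k_{ij}$ equals $-(1-r_i)^2(1-r_j)^2/4$.
\item The coefficient of $p_i$ is at most $\lambda^*$.
\item The coefficient of $q_{ij}$ is at most $2\lambda^*$, because $(\varphi_i-\varphi_j)^2\leq\varphi_i^2+\varphi_j^2$.
\end{itemize}
By \eqref{eq:paylb}, this proves \eqref{eq:goal} with $\lambda=\lambda^*$. To bound $\lambda^*$, put $u=r-\frac13$, so that $u^2\leq\frac49$ and
\[
r(1-r)+\varphi(r)^2=\tfrac13+\tfrac13u-\tfrac32u^2+\tfrac9{16}u^4 .
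\]
If $|u|\geq\frac4{15}$, this is at most $\frac13+\frac13u-\frac54u^2\leq\frac13$. Otherwise it is at most $\frac13+\frac13u-1.46u^2\leq\frac13+\frac{1}{36\cdot1.46}<0.353$. Finally, $1/1.353>0.739$.

\emph{Sharpness.} Environments where the flat subsidy attains barely more than $\frac12\W^*$ are constructed in the proof of Theorem~\ref{t:hard}. For the other constant, take $\rho=1$ and all $s_{ij}=0$. There are $N$ pairs of agents with $b_i=\eps$, and one further agent with $b_0=2.2N$. Let $1/f_{ij}=1/6$ within a pair and $1/f_{ij}=\eps$ otherwise.

Consider first the fixed point equations at $\eps=0$. A common subsidy $a-a^3/3$ holds both members of a pair at action $a\in(0,1)$. The matrix $\bm{M}^0$ then has spectral radius $a^2<1$, and \eqref{eq:soc} is strict. The flat rate $t=0.46-0.46^3/3>0.4275$ gives total effort $3.12N+t$ and costs more than $4N/3$. Subsidizing only the paired agents, up to an action $a<1$, gives total effort $(2a+2.2)N$ and costs $2N(a^2-a^4/3)<4N/3$. Since $3.12/4.2<0.743$, the ratio of these total efforts is below $0.743$ for large $N$ and $a$ near one.

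By the implicit function theorem, both fixed points and all these strict inequalities persist for small $\eps>0$. By Proposition~\ref{p:eq}, the perturbed fixed points are the outcomes. Taking $\B$ to be the cost of the flat subsidy completes the example.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hard}]
Fix a rational $\eps\in(0,1/10)$, and write $\iota(\Gamma)$ for the size of a largest independent set in a graph $\Gamma$. We use the following result \citep{FGLSS,AS}: given a graph $\Gamma$ on $\nu$ vertices and a positive integer $k\leq\nu$, it is NP-hard to distinguish $\iota(\Gamma)\geq k$ from $\iota(\Gamma)\leq\eps k$.

Adding a vertex adjacent to all others, we may assume that $\Gamma$ has no isolated vertex. Let $\Delta$ be its maximum degree, and put
\[
\theta=\frac{\eps k}{\nu}\leq\eps,\qquad\eta=\frac{\theta^4}{8\Delta},\qquad\zeta=\frac{2\nu}{k^2}.
\]
Replacing $\Gamma$ by $C$ disjoint copies and $k$ by $Ck$ preserves the two cases. It leaves $\theta$ and $\eta$ unchanged and divides $\zeta$ by $C$. With polynomially many copies we may therefore assume $3\zeta\leq\theta\eta$. This implies $\zeta\leq\eps$, $\eps k\geq1$, and $(1-\eta)(1+\zeta)^2\leq1$.

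The economy has a hub, agent $0$, and one agent $j$ for each vertex. Let $\rho=1$, $b_0=k$, and $b_j=\theta^2$. For distinct vertices $j$ and $l$, set
\[
(s_{0j},f_{0j})=\Big(-k\theta,\ \frac{2k^2}{1-\eta}\Big),\qquad
(s_{jl},f_{jl})=\begin{cases}(-\theta^2,\ 4\Delta)&\text{if $jl$ is an edge,}\\(-1-k/\zeta,\ 4\nu)&\text{otherwise.}\end{cases}
\]
Condition \eqref{eq:soc} holds whenever $a_0\leq(1+\zeta)k$ and $a_j\leq1$ for all vertices $j$. Indeed, its left side is then at most $\frac12+\frac14+\frac14$ for a vertex and at most $\zeta$ for the hub. Let $t=(1-2\eps)\theta$ and $\B=t\,\big(k+t+\nu(\theta^2+t)\big)$. Until the last paragraph, $\W$ is total effort.

\emph{Step 1: the flat subsidy.} At rate $t$, consider $x_0=k+t\leq(1+\eps)k$ and $x_j=\theta^2+t\leq(1-\eps)\theta$. No link forms at this profile, so it is the outcome. It costs exactly $\B$, and Assumption~\ref{as:spend} holds. Moreover,
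\begin{equation}\label{eq:flatvalue}
\W(\bx)\leq(1+2\eps)k\qquad\text{and}\qquad(1-2\eps)\theta k\leq\B\leq k .
\end{equation}

\emph{Step 2: high effort requires an independent set.} Let $\by$ be the outcome of any feasible $(\bbeta,\bsig)$, with network $\bm{G}$. Then $y_0\geq k$, and $y_j\geq\theta^2$ for every vertex. Suppose $y_j>\theta$. Both intensities between $j$ and the hub are then positive, and they contribute $2y_0^2/f_{0j}\geq1-\eta$ to $M^\sigma_{jj}(\by)$. A positive link to a neighbor $l$ of $j$ in $\Gamma$ would contribute at least $y_l^2/(4\Delta)\geq2\eta$ more, contradicting Proposition~\ref{p:eq}(c). So every neighbor $l$ has $G_{jl}=0$, and hence $y_jy_l\leq\theta^2$. This gives $y_l<\theta$ and, since $j$ has a neighbor, $y_j\leq1$.

Thus all vertices have $y_j\leq1$, and those with $y_j>\theta$ form an independent set. For the hub, $G_{0j}y_0\leq y_j$ and $\beta_0y_0\leq\B\leq\nu$ give
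\[
y_0^2=ky_0+\beta_0y_0+\sum_jG_{0j}y_0y_j\leq ky_0+2\nu .
\]
We conclude that
\begin{equation}\label{eq:upper}
k\leq y_0\leq(1+\zeta)k\qquad\text{and}\qquad\sum_{j\neq0}y_j\leq\iota(\Gamma)+\eps k .
\end{equation}

\emph{Step 3: outcomes can be estimated efficiently.} For the same intervention and each vertex $j$, define
\[
\psi_j(u)=\theta^2+\beta_j+\frac{1-\eta}{2}\Big[\Big(u-\theta+\frac{\sigma_{0j}}{k}\Big)_++\Big(u-\theta+\frac{\sigma_{j0}}{k}\Big)_+\Big].
\]
The function $u-\psi_j(u)$ is piecewise linear with at most three pieces, each of slope at least $\eta$. Its unique zero $\tilde y_j>0$ can be computed in polynomial time. We claim that
\begin{equation}\label{eq:estimate}
\tilde y_j\leq y_j\leq\tilde y_j+\theta .
\end{equation}
Write $y_0=hk$ with $1\leq h\leq1+\zeta$. The spillover from the hub to $j$ is $G_{0j}y_0=hX$, where $X=\psi_j(hy_j)-\theta^2-\beta_j$. Hence $y_j\geq\psi_j(y_j)$, which gives the lower bound.

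The upper bound is immediate if $y_j\leq\theta$. If $y_j>\theta$, then $j$ has no links to his neighbors in $\Gamma$. A positive link between non-adjacent vertices needs a subsidy rate above $k/\zeta$, so these links have total strength at most $\zeta\B/k\leq\zeta$. They add at most $\zeta$ to $y_j$. Also $hX\leq X+\zeta$ because $X\leq y_j\leq1$, and $\psi_j(hy_j)\leq\psi_j(y_j)+\zeta$. Together these give $y_j-\psi_j(y_j)\leq3\zeta\leq\theta\eta$, which proves \eqref{eq:estimate}.

\emph{Step 4: an independent set gives high effort.} Suppose $\iota(\Gamma)\geq k$, and take an independent set $I$ of size $\lfloor(1-2\eps)k\rfloor\geq(1-3\eps)k$. Give each $j\in I$ the action subsidy
\[
\beta_j=1-\theta^2-(1-\eta)(1-\theta)-3\zeta=(\theta+\eta)(1-\theta)-3\zeta\in[0,\theta],
\]
and set all other subsidies to zero. Consider the profile with $a_0=(1+\zeta)k$, with $a_j=1$ on $I$, and with $a_j=\theta^2$ at the other vertices. Its only links join the hub to $I$, and each has strength $(1-\eta)(1+\zeta-\theta)/k\leq2/k$. So $T_0^{\beta,0}(\ba)\leq k+2\nu/k=a_0$. For $j\in I$ we have $T_j^{\beta,0}(\ba)\leq\theta^2+\beta_j+(1-\eta)(1-\theta)+3\zeta=1$, and the other vertices have $T_j^{\beta,0}(\ba)=\theta^2$.

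By Proposition~\ref{p:eq}(b) the intervention is viable with outcome $\by\leq\ba$. It costs at most $\theta|I|\leq\B$. For $j\in I$ we have $1-\psi_j(1)=3\zeta\leq\theta\eta$, so $y_j\geq\tilde y_j\geq1-\theta$. Hence
\begin{equation}\label{eq:lower}
\sum_{j\neq0}y_j\geq(1-4\eps)k\qquad\text{and}\qquad\W^*\geq(2-4\eps)k .
\end{equation}
Comparing \eqref{eq:flatvalue} with \eqref{eq:lower}, for instance when $\Gamma$ is a large perfect matching and $k=\nu/2$, shows that the constant $1/2$ in Theorem~\ref{t:flat} is sharp.

\emph{Step 5: the reduction.} Run the algorithm, and compute $E=k+\sum_j\tilde y_j$ for the intervention it returns. By \eqref{eq:upper} and \eqref{eq:estimate}, the welfare of this intervention lies in $[E,E+2\eps k]$. If $\iota(\Gamma)\leq\eps k$, then $E\leq(1+3\eps)k$ by \eqref{eq:upper}. If $\iota(\Gamma)\geq k$, then $E\geq c(2-4\eps)k-2\eps k$. For $c>1/2$ and small $\eps$ these ranges are disjoint. This proves (a).

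For (b), keep the economy and the budget but let $\W(\ba)=\eps a_0+\sum_{j\neq0}a_j$. The feasible interventions are unchanged. With $E=\eps k+\sum_j\tilde y_j$, welfare again lies in $[E,E+2\eps k]$. In the first case $E\leq4\eps k$, and in the second $E\geq c(1-4\eps)k-2\eps k$. For any $c>0$ and small $\eps$ these ranges are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gain}]
Let $(\bbeta,\bsig)$ be the given intervention. When $\ba^0\leq\bx\leq\by$, the last expression in \eqref{eq:master} is at most $\Pay_L^+/2$.

\emph{Part (a).} Repeat the construction in the proof of Theorem~\ref{t:links} on the box $[\ba^0+\frac23(\by-\ba^0),\,\by]$. Again $\bdel\geq\bo$, and $\delta_i>0$ only if $x_i$ is at its lower bound. So $\bdel\cdot(\bx-\ba^0)=2\bdel\cdot(\by-\bx)\leq\Pay_L^+$ by \eqref{eq:master}. Also $\bbeta\cdot(\bx-\ba^0)\leq\Pay_A^+$.

\emph{Part (b).} Let $\bdel=t\bm{w}$ be the flat subsidy, and let $L(\ba)=\Phi(\ba^0)-\Phi(\ba)$. With $\bm{m}$ as in Proposition~\ref{p:compare}(c), concavity of $\Phi$ on $[\bo,\by]$ and on $[\bo,\bx]$ gives
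\[
\bdel\cdot(\by-\bm{m})\leq R(\bm{m})\cdot(\by-\bm{m})\leq\Phi(\bm{m})-\Phi(\by),\qquad\bdel\cdot(\bm{m}-\bx)\leq\Phi(\bx)-\Phi(\bm{m}).
\]
Adding these to $\bdel\cdot(\bx-\ba^0)=\Sp^+$, we get
\[
t\big(\W(\by)-\W(\ba^0)\big)\leq\Sp^+-L(\bx)+L(\by).
\]
Since $\Sp^+=t(\W(\bx)-\W(\ba^0))$, it remains to show that $L(\bx)\geq\Sp^+/2$ and $L(\by)\leq\kappa\Pay^+$.

As in the proof of Proposition~\ref{p:eq}(c), each $T_i^{0,0}$ is convex along increasing segments. So the function $\tau\mapsto R(\ba^0+\tau(\bx-\ba^0))\cdot(\bx-\ba^0)$ is concave on $[0,1]$. It equals $0$ at $\tau=0$ and $\Sp^+$ at $\tau=1$, and its integral is $L(\bx)$. Hence $L(\bx)\geq\Sp^+/2$.

Next let $\bd=\by-\ba^0$ and $F(\tau)=\Psi(\ba^0+\tau\bd)$, with $\Psi$ and $K$ as in the proof of Proposition~\ref{p:compare}. By \eqref{eq:K},
\begin{equation}\label{eq:loss}
L(\by)=\Pay_A^++K(\by)-K(\ba^0)-\big(F(1)-F(0)\big)\leq\Pay_A^++\tfrac12\Pay_L^+-\big(F(1)-F(0)\big).
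\end{equation}
The function $F$ is concave with $F'(1)=0$, so $F(1)\geq F(0)$. This gives $\kappa=1$.

If all $s_{ij}\geq0$, the entries of $\bm{M}^\sigma(\ba^0+\tau\bd)$ are polynomials in $\tau$ with non-negative coefficients. So $Q=-F''$ is concave, and it is non-negative on $[0,1]$. Let $Q_0$ be the multiple of $1-\tau$ that agrees with $Q$ at $\tau=\frac13$. The concave function $Q-Q_0$ vanishes at $\frac13$ and is non-negative at $1$, so $(\tau-\frac13)(Q-Q_0)\geq0$ on $[0,1]$. Since $\int_0^1(\tau-\frac13)Q_0\,d\tau=0$, it follows that
\[
F(1)-F(0)=\int_0^1\tau Q\,d\tau\geq\frac13\int_0^1Q\,d\tau=\frac13F'(0).
\]
Finally, $F'(0)=(T^{\beta,\sigma}(\ba^0)-\ba^0)\cdot\bd\geq\bbeta\cdot\bd=\Pay_A^+$. So \eqref{eq:loss} gives $L(\by)\leq\frac23\Pay^+$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:alpha}]
Dividing agents' objectives by $\alpha$ gives the game of Section~\ref{s:model} with $f_{ij}/\alpha$, $s_{ij}/\alpha$, and $\sigma_{ij}/\alpha$ in place of $f_{ij}$, $s_{ij}$, and $\sigma_{ij}$. Every game of Section~\ref{s:model} arises in this way. If $\Pay_A$ and $\Pay_L$ are the payments in the rescaled game, the planner actually pays $\Pay_A+\alpha\Pay_L$. By Theorem~\ref{t:links}, including its sharpness, a fraction $r$ can be guaranteed at no extra cost if and only if $r/(2(1-r))\leq\alpha$. This is $r\leq2\alpha/(1+2\alpha)$.

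For $\alpha=0$, take two agents with $\rho=b_1=b_2=1$, $s_{12}=0$, and $f_{12}=2$. The link subsidies $\sigma_{12}=\sigma_{21}=u<1$ give $G_{12}=u$ and cost $2u^2<2$. Both actions equal $1/(1-u)$, which is unbounded as $u\to1$. Under action-only interventions no link forms, and a budget of $2$ keeps each action at most $2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:law}]
Agent $i$ does not control the term $\sum_j\sigma_{ij}g_{ji}$ in his subsidy. So an intervention acts on incentives as a price vector $\bm{p}=(\bbeta,\bsig)$ on $\bm{z}=(\ba,\bm{g})$. We must show continuity and $(\bm{p}-\bm{p}')\cdot(\bm{z}-\bm{z}')\geq0$. For reciprocal payoffs, let $V=\sum_{i<j}v_{ij}-\sum_iC_i$. Any unilateral deviation then changes the deviator's payoff and $V(\bm{z})+\bm{p}\cdot\bm{z}$ by the same amount.

In case (a), a maximizer of $V(\bm{z})+\bm{p}\cdot\bm{z}$ exists and is an equilibrium, so it is the response. Adding the optimality inequalities at $\bm{p}$ and $\bm{p}'$ gives the required inequality.

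In case (b), each payoff is concave in the agent's own strategy, so an equilibrium exists \citep{Rosen}. Let $D=(\nabla_{z_i}U_i)_i$. Equilibria $\bm{z}$ and $\bm{z}'$ at $\bm{p}$ and $\bm{p}'$ satisfy $(D(\bm{z})+\bm{p})\cdot(\bm{z}'-\bm{z})\leq0$ and $(D(\bm{z}')+\bm{p}')\cdot(\bm{z}-\bm{z}')\leq0$. Adding these shows that $(\bm{p}-\bm{p}')\cdot(\bm{z}-\bm{z}')>0$ unless $\bm{z}=\bm{z}'$. This also gives uniqueness. In both (a) and (b), the response has a closed graph and takes values in a compact set, so it is continuous.

In case (c), the chain is irreducible, and the distribution proportional to $\exp((V(\bm{z})+\bm{p}\cdot\bm{z})/\tau)$ satisfies detailed balance. Its mean is the gradient of the smooth convex function
\[
\bm{p}\mapsto\tau\log\sum_{\bm{z}}\exp\big((V(\bm{z})+\bm{p}\cdot\bm{z})/\tau\big).
\]
Such a gradient is continuous and satisfies the required inequality.
\end{proof}

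\begin{proof}[Proof of Theorem~\ref{t:general}]
Let $(\bbeta,\bsig)$ have response $(\by,\bm{g})$ and cost $\Pay$. Write $\bx(\bdel)$ for the outcome of $(\bdel,\bo)$. The law of supply and non-negativity give
\begin{equation}\label{eq:law}
\bdel\cdot(\by-\bx(\bdel))\leq\bbeta\cdot\by+\sum_{(i,j)}\sigma_{ij}g_{ij}\leq\Pay\qquad\text{for all }\bdel\geq\bo .
\end{equation}

\emph{Part (a).} Let $\mathcal{D}$ be the set of $\bdel\geq\bo$ such that $\bdel\cdot\by\leq2\Pay+1$ and $\delta_i=0$ whenever $y_i=0$. This set is compact and convex. By Brouwer's theorem, the map sending $\bdel$ to the projection of $\bdel-\bx(\bdel)+\by/2$ onto $\mathcal{D}$ has a fixed point $\bdel$. With $\bx=\bx(\bdel)$, this means
\[
(\bx-\by/2)\cdot(\bdel'-\bdel)\geq0\qquad\text{for all }\bdel'\in\mathcal{D}.
\]
Taking $\bdel'=\bo$ and using \eqref{eq:law}, we get
\[
\bdel\cdot\bx\leq\bdel\cdot\by/2\leq\bdel\cdot(\by-\bx)\leq\Pay .
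\]
So $(\bdel,\bo)$ costs at most $\Pay$, and the constraint $\bdel\cdot\by\leq2\Pay+1$ is slack. If $y_i>0$, we may therefore take $\bdel'=\bdel+\eps\bm{e}_i$ for small $\eps>0$, which gives $x_i\geq y_i/2$. If $y_i=0$, this inequality is trivial.

\emph{Part (b).} Taking $\bdel=t\bm{w}$ in \eqref{eq:law} gives \eqref{eq:flat} with $\lambda=1$. It also shows that the flat subsidy costs at least $t\W(\by)-\Pay$. If $\W^*>0$ we can choose $\by$ with $\W(\by)>0$, so this cost is unbounded in $t$. It is continuous and vanishes at $t=0$, so it equals $\B$ at some rate.

\emph{Sharpness.} Take two agents with $Z_1=[0,3]\times[0,1]$, $Z_2=\{\bo\}$, $v_{12}=0$, and
\[
C_1(a,g)=\frac{(a-1-g)^2}{2\eps}+g+\frac{\eps g^2}{2}
\]
for small $\eps>0$. This cost is strictly convex, so Proposition~\ref{p:law}(a) applies. Let $\B=1+\eps$. The link subsidy $\sigma_{12}=1+\eps$ gives $(a_1,g_{12})=(2,1)$ and costs $\B$. An action subsidy $\beta_1\leq1$ gives $(a_1,g_{12})=(1+\eps\beta_1,0)$, while one with $\beta_1>1$ costs at least $a_1$. So every feasible action-only intervention, flat or not, has $a_1\leq1+\eps$.
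\end{proof}

\end{document}
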